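\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\RS}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ce}{\mathcal{C}_\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\DP}{\m{DP}}
\newcommand{\Dc}{\m{Dc}}
\newcommand{\dht}{\m{dh}}
\newcommand{\dpt}{\m{dp}}
\newcommand{\psz}{\m{psz}}
\newcommand{\sz}{\m{sz}}
\newcommand{\inner}{\to_{>\epsilon}}
\newcommand{\inners}{\to_{>\epsilon}^{*}}
\newcommand{\push}{\mathbin{::}}
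\newcommand{\bx}[1]{\langle #1\rangle}
\newcommand{\num}[1]{\underline{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal Bounds for the Dependency Pair Method]
{Optimal Bounds on the Derivational Complexity Induced by the Dependency Pair Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long the derivations of a term rewrite system can be in terms
of the length $f(n)$ of its dependency pair chains. Moser and Schnabl proved a
triple exponential bound and conjectured a double exponential one. We prove the
conjecture in a sharp form: the logarithm of the derivational complexity is
$O\bigl(\sum_{i\le n}(1+\nu+\dots+\nu^{f(i)})\bigr)$, where $\nu$ is the nesting
depth of calls in right-hand sides. This is attained, up to a constant factor,
for every growth rate of chains that occurs at all. For right-linear systems one
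exponential suffices. For proofs that combine dependency graphs, usable rules,
reduction pairs and the subterm criterion, we read off a level of a fast-growing
hierarchy from the shape of the proof. This level is optimal for base techniques
of elementary complexity.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{derivational complexity} $\Dc_\RS$ of a terminating term rewrite
system (TRS) $\RS$ maps $n$ to the length of a longest derivation from a term of
size at most $n$. Since the work of Hofbauer and Lautemann~\cite{HL89} it has
served as a yardstick for termination techniques: one asks how fast $\Dc_\RS$ can
grow once a given technique has succeeded on $\RS$. The answer is known for the
classical direct methods, among them polynomial interpretations, the path orders
and the Knuth--Bendix order~\cite{HL89,H92,W95,L01}.

The dependency pair method of Arts and Giesl~\cite{AG00} is not direct. It
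reduces termination to the absence of infinite chains and leaves the latter to a
\emph{base technique}. Let $f(n)$ be the length of a longest chain from a term of
size at most $n$. This is the quantity that the base technique controls. Moser
and Schnabl~\cite[Section~5]{MS11} proved that
\begin{equation}\label{eq:old}
  \Dc_\RS(n)\le 2^{2^{n\cdot 2^{D(f(n)+2)}}}
\end{equation}
for a constant $D$. They gave a TRS with linear $f$ and double exponential
$\Dc_\RS$, and conjectured that one exponential can be removed
from~\eqref{eq:old}. To our knowledge, \eqref{eq:old} has remained the best bound.
Other work modifies the method in order to obtain polynomial
bounds~\cite{HM08,NEG11}, or passes to the dependency pair framework, where the
bounds become multiply recursive~\cite{MS11b}. The following example shows the
gap for a standard base technique.

\begin{exa}\label{ex:intro}
Let $\RS_1$ consist of the rules
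\begin{align*}
x+\m0&\to x & x+\m s(y)&\to\m s(x+y)\\
\m d(\m0)&\to\m0 & \m d(\m s(x))&\to\m s(\m s(\m d(x)))\\
\m{sq}(\m0)&\to\m0 & \m{sq}(\m s(x))&\to\m s(\m{sq}(x)+\m d(x))\\
\m t(x,y)&\to\m c(y,y) & \m t(\m s(x),y)&\to\m t(x,\m t(x,y)).
\end{align*}
The basic dependency pair method with a polynomial interpretation proves $\RS_1$
terminating. For such proofs, \eqref{eq:old} gives a tower of five exponentials.
The system $\RS_1$ reaches four.
\end{exa}

Call a subterm of a right-hand side a \emph{call} if it gives rise to a
dependency pair. Let $\nu$ bound the number of calls along a branch of a
right-hand side, and put $E_\nu(m)=1+\nu+\dots+\nu^m$. We prove the following.
\begin{enumerate}
\item\label{r:upper} Every terminating TRS satisfies
\[
  \log\Dc_\RS(n)=O\Bigl(\sum_{i=1}^{n}E_\nu(f(i))\Bigr).
\]
In particular $\Dc_\RS(n)\le 2^{n\cdot2^{O(f(n)+1)}}$, which proves the
conjecture (Theorem~\ref{t:upper}).
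\item\label{r:lower} This bound is optimal over the whole range. Every terminating
TRS can be extended, without increasing $\nu$ and with $f$ growing by at most~$2$,
to a TRS for which $O$ becomes $\Theta$ (Theorem~\ref{t:lower}).
\item\label{r:linear} If $\RS$ is right-linear and each right-hand side has at
most $\mu$ calls, then $\Dc_\RS(n)=O(n\cdot E_\mu(f(n)))$
(Theorem~\ref{t:linear}). A single exponential bound was known for string
rewriting~\cite[Section~6]{MS11}.
\item\label{r:graph} A proof that combines dependency graphs, reduction pairs,
usable rules and the subterm criterion determines an ordinal
$\alpha<\omega^\omega$ such that $\Dc_\RS(n)\le\phi_{\alpha+1}(O(n))$. Here
$(\phi_\alpha)$ is the fast-growing hierarchy over a function $\phi$ that bounds
the base techniques (Theorem~\ref{t:graph}). For $\phi(x)=2^x$ every level is
attained, already with base techniques of linear complexity
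(Theorem~\ref{t:graphlower}).
\end{enumerate}

By result~\eqref{r:upper}, four exponentials is the right answer in
Example~\ref{ex:intro}. Result~\eqref{r:graph} sharpens two earlier theorems.
In~\cite{MS11}, usable rules and dependency graphs are analysed separately, and
each is shown to induce a bound primitive recursive in that of the base technique.
The proof for graphs climbs two levels of a fast-growing hierarchy for every
strongly connected component, trivial or not. We show that the cost is one level
for each nontrivial component along a single path, and that usable rules add
nothing to it. Likewise, result~\eqref{r:graph} replaces the multiply recursive
bound of~\cite{MS11b} by an explicit level.

The proof of~\eqref{eq:old} bounds the depth of reducts, then their size, and
then counts terms. We instead label every symbol by the length of the longest
chain that starts at it, and turn the labels into a weight that decreases in
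every step. Labels of this kind appear in the simulation
of~\cite[Section~8]{MS11}. The idea of making a TRS decrease in a precedence by
labelling it is familiar from self-labelling~\cite{MOZ96} and from the height
annotations of~\cite{GHWZ07}. For result~\eqref{r:graph} we use ordinal norms in
the manner of~\cite{BCW94,S14}.

Sections~\ref{s:prelim} and~\ref{s:dp} fix the terminology.
Sections~\ref{s:upper}, \ref{s:lower} and~\ref{s:linear} prove
results~\eqref{r:upper}, \eqref{r:lower} and~\eqref{r:linear}.
Sections~\ref{s:ur} and~\ref{s:dg} prove result~\eqref{r:graph}, and
Section~\ref{s:concl} concludes.

\section{Preliminaries}\label{s:prelim}

For the basic notions of rewriting we refer to~\cite{BN98}. Signatures and TRSs
are finite. We write $|t|$ for the size of a term and $\dpt(t)$ for its depth,
where variables and constants have depth $0$. The subterm relation is $\unlhd$,
and its strict part is $\lhd$. A symbol is \emph{defined} if it is the root of a
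left-hand side, and a \emph{constructor} otherwise. A rewrite step below the root
is called \emph{inner} and is written $s\inner t$. The relation $\to_{\RS/\SSS}$
is $\to_\SSS^*\cdot\to_\RS\cdot\to_\SSS^*$.

The \emph{derivation height} $\dht(t,\to)$ is the length of a longest
$\to$-sequence from $t$. For a terminating TRS $\RS$ we put
\begin{gather*}
 \dht(t)=\dht(t,\to_\RS),\qquad
 \Dc_\RS(n)=\max\{\dht(t)\mid |t|\le n\},\\
 \psz(t)=\max\{|u|\mid t\to_\RS^*u\}.
\end{gather*}
We use the standard fact that $\to_\RS\cup\rhd$ is well-founded if $\RS$ is
terminating.

Superscripts on functions and unary symbols denote iteration. Logarithms are to
base $2$, and $2_k(x)$ is a tower of $k$ exponentials with $x$ on top. For
$\nu\ge1$ we set $E_\nu(-1)=0$ and $E_\nu(m)=1+\nu\cdot E_\nu(m-1)$, in agreement
with the introduction. Note that $E_\nu(m+1)\le(\nu+1)E_\nu(m)$ for $m\ge0$.

\section{Dependency Pair Method}\label{s:dp}

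If $t=g(t_1,\dots,t_k)$, then $t^\sharp=g^\sharp(t_1,\dots,t_k)$ with a fresh
\emph{marked} symbol $g^\sharp$. For a variable, $x^\sharp=x$. A \emph{call} of a
rule $l\to r$ is an occurrence in $r$ of a subterm $u$ that has a defined root and
is not a proper subterm of $l$. Each call gives the \emph{dependency pair}
$l^\sharp\to u^\sharp$, and $\DP(\RS)$ is the set of all these pairs. The
\emph{nesting depth} of $\RS$ is the least $\nu\ge1$ such that no branch of a
right-hand side contains more than $\nu$ calls.

\begin{prop}[\cite{AG00,HM05}]\label{p:dp}
A TRS $\RS$ is terminating if and only if no term $t^\sharp$ starts an infinite
$\to_{\DP(\RS)/\RS}$-sequence.
\end{prop}

For terminating $\RS$, the \emph{height} of a term and the \emph{dependency pair
complexity} of $\RS$ are
\[
 h(t)=\dht(t^\sharp,\to_{\DP(\RS)/\RS}),\qquad
 f_\RS(n)=\max\{h(t)\mid |t|\le n\}.
\]
An argument filtering maps chains to chains of the same length. Hence all upper
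bounds in terms of $f_\RS$ also hold in terms of the complexity of the filtered
system.

\begin{defi}
Let $\PP\subseteq\DP(\RS)$. A \emph{$\PP$-ranking} is a map $\rho$ from terms to
ordinals such that
\begin{enumerate}
\item[(R1)] $s\inner t$ implies $\rho(s)\ge\rho(t)$, and
\item[(R2)] $\rho(l\sigma)>\rho(u\sigma)$ for all $l^\sharp\to u^\sharp\in\PP$
and all substitutions $\sigma$.
\end{enumerate}
\end{defi}

If $\RS$ is terminating, then $h$ is a $\DP(\RS)$-ranking. Conversely, if $\rho$
is a $\DP(\RS)$-ranking with values in $\N$, then $\RS$ is terminating by
Proposition~\ref{p:dp}, and $h\le\rho$.

The \emph{dependency graph} has the nodes $\DP(\RS)$, and an edge from $s\to t$ to
$s'\to t'$ if $t\sigma\to_\RS^*s'\tau$ for some $\sigma,\tau$. A strongly
connected component (SCC) of a graph is \emph{trivial} if it is a single node
without a loop. The set $\U(\PP)$ of \emph{usable rules} is the least subset of
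$\RS$ that contains all rules for every defined symbol occurring in a right-hand
side of $\PP\cup\U(\PP)$. The TRS $\Ce$ consists of $\m{cons}(x,y)\to x$ and
$\m{cons}(x,y)\to y$, where $\m{cons}$ is fresh.

\section{Dependency Pairs and Complexity}\label{s:upper}

A step at the root creates defined symbols of smaller height only, and at most
$\nu$ of them lie on a branch. So a linear interpretation decreases, provided the
coefficient for each height is somewhat larger than the $\nu$-th power of the
preceding one.

\begin{notation}
Let $\RS$ be a terminating TRS of nesting depth at most $\nu$, and let $f=f_\RS$.
Let $b\ge2$ be larger than the size of every right-hand side.
\end{notation}

\begin{defi}
Put $K(t)=b^{E_\nu(h(t))}$ if the root of $t$ is defined, and $K(t)=1$ otherwise.
The \emph{weight} of a variable is $W(x)=1$, and for $t=g(t_1,\dots,t_k)$ it is
\[
 W(t)=K(t)\cdot\bigl(1+W(t_1)+\dots+W(t_k)\bigr).
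\]
\end{defi}

\begin{lem}\label{l:weight}
If $s\to_\RS t$, then $W(s)>W(t)$.
\end{lem}
\begin{proof}
We use induction on the position of the redex. For an inner step the root symbol
is unchanged, so $K(s)\ge K(t)$ by (R1). The weight of one argument decreases by
the induction hypothesis, and the other arguments are unchanged.

Now let $s=l\sigma=g(s_1,\dots,s_k)$ and $t=r\sigma$ for a rule $l\to r$. Put
\[
 A=1+\sum_i W(s_i),\qquad B=b^{E_\nu(h(s)-1)}.
\]
Then $K(s)=b\cdot B^\nu$. By (R2), $K(u\sigma)\le B$ for every call $u$ of the rule.
We claim that if $u\unlhd r$ has at most $j$ calls on each branch, then
\[
 W(u\sigma)\le|u|\cdot B^j\cdot A .
\]
The proof is by induction on $u$. If $u\lhd l$, then $u\sigma$ is a subterm of
some $s_i$, so $W(u\sigma)\le A$. This case covers all variables. Otherwise
$u=g'(u_1,\dots,u_p)$. If $g'$ is a constructor, then
\[
 W(u\sigma)\le1+\sum_i|u_i|B^jA\le|u|B^jA .
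\]
If $g'$ is defined, then $u$ is a call, and each $u_i$ has at most $j-1$ calls on
a branch. Thus
\[
 W(u\sigma)\le B\Bigl(1+\sum_i|u_i|B^{j-1}A\Bigr)\le|u|B^jA .
\]
This proves the claim. It gives $W(t)\le|r|B^\nu A<b\,B^\nu A=W(s)$.
\end{proof}

\begin{thm}\label{t:upper}
For all $n\ge1$,
\[
 \Dc_\RS(n)\le n\cdot b^{\sum_{i=1}^nE_\nu(f(i))}.
\]
In particular, $\Dc_\RS(n)\le2^{O(n\nu^{f(n)})}$ if $\nu\ge2$, and
$\Dc_\RS(n)\le2^{O(n(f(n)+1))}$ if $\nu=1$. If $\nu\ge2$ and $f$ is eventually
strictly increasing, then $\Dc_\RS(n)\le2^{O(\nu^{f(n)})}$.
\end{thm}
\begin{proof}
Let $\Pi(n)=\prod_{i=1}^nb^{E_\nu(f(i))}$. We show $W(t)\le|t|\cdot\Pi(|t|)$ by
induction on $t$. This is clear for variables. If $t=g(t_1,\dots,t_k)$ has size
$n$, then
\[
 W(t)\le b^{E_\nu(f(n))}\Bigl(1+\sum_i|t_i|\,\Pi(n-1)\Bigr)\le n\,\Pi(n).
\]
By Lemma~\ref{l:weight} we have $\dht(t)\le W(t)$, which proves the first
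assertion. The others follow because $f$ is monotone, $E_1(m)=m+1$, and
$E_\nu(m)<2\nu^m$ for $\nu\ge2$. In the last case the sum is dominated by a
geometric series.
\end{proof}

\begin{cor}
The basic dependency pair method with polynomial interpretations induces the bound
$2_4(O(n))$, and a lower bound $2_4(\Omega(n))$ holds for $\RS_1$.
\end{cor}
\begin{proof}
The value of a term under a polynomial interpretation is at most double
exponential in its size~\cite{HL89}. So $f(n)\le2_2(O(n))$, and
Theorem~\ref{t:upper} applies.

For $\RS_1$, interpret $\m0,\m s,+,\m d,\m{sq}$ as zero, successor, addition,
doubling and squaring, and $\m t,\m c$ as $0$. Interpret $x+^\sharp y$ as $y$,
both $\m d^\sharp(x)$ and $\m t^\sharp(x,y)$ as $x$, and $\m{sq}^\sharp(x)$ as
$2x$. This orients all rules weakly and all dependency pairs strictly. The term
$\m t(\m{sq}^n(\m s(\m s(\m0))),\m d(\m0))$ rewrites to
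$\m t(\m s^M(\m0),\m d(\m0))$ with $M=2_2(n)$. This rewrites to $2^M$ nested
copies of $\m t(\m0,\cdot)$ around $\m d(\m0)$, and then to a term with $2_4(n)$
copies of the redex $\m d(\m0)$.
\end{proof}

\section{Lower Bounds}\label{s:lower}

We now show that Theorem~\ref{t:upper} is attained for every dependency pair
complexity, however fast, slow or irregular its growth. The example
in~\cite[Section~5]{MS11} combines nested recursion on a numeral with duplication.
We run the same recursion along the chains of an arbitrary TRS, once for each
term size $i\le n$.

\begin{notation}
Let $\SSS$ be a terminating TRS over $\FS$ of nesting depth at most $\nu$. In this
section, $f$ and $h$ are the dependency pair complexity and the height with
respect to $\SSS$. We assume that $\FS$ contains a constant $\bot$ that does not
occur in $\SSS$. Adding $\bot$ does not change $f$, since $\bot$ can be replaced by
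a variable in any chain. Substituting $\bot$ for variables shows that $f(n)$ is
attained at a ground term.
\end{notation}

We call the symbols of $\FS$ \emph{old} and all others \emph{new}. For every old
$g$ let $\hat g$ be a new symbol of the same arity, and for $t=g(\vec t\,)$ put
$\hat t=\hat g(\vec t\,)$. The new binary symbol $\push$ is written infix and
associates to the right.

\begin{defi}\label{d:ext}
For $\nu\ge2$, the TRS $\RS$ consists of $\SSS$ and the following rules. Here $g$
ranges over $\FS$ and has arity $k$, the pair $l^\sharp\to u^\sharp$ ranges over
$\DP(\SSS)$, and $x,x',y$ are fresh variables.
\begin{alignat*}{2}
1\colon&\quad&\m{init}&\to\m{st}(\m{gen}(\bot),\m{gen}(\bot))\\
2\colon&&\m{next}(\m{st}(x,y))&\to\m{st}(\m{gen}(x),\m{run}(x,y))\\
3\colon&&\m{gen}(x_1\push\cdots\push x_k\push x)&\to g(x_1,\dots,x_k)\push x\\
4\colon&&\m{run}(x_1\push\cdots\push x_k\push x,\,y)&\to
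   \m q(\m p(\hat g(x_1,\dots,x_k),\m{chain}(\hat g(x_1,\dots,x_k)),y))\\
5\colon&&\m{chain}(\hat l)&\to\m c(\hat u,\m{chain}(\hat u))\\
6\colon&&\m q(\m p(\hat l,\m c(\hat u,x),y))&\to
   \m p(\hat l,\m c(\hat u,x),\m q^\nu(\m p(\hat u,x,\m c(y,y))))\\
7\colon&&\m q(\m p(x,x',y))&\to\m p(x,x',\m c(y,y))
\end{alignat*}
For $\nu=1$ we omit rule~5 and delete the second argument of $\m p$ everywhere.
\end{defi}

Rules~1--4 guess a term of each size on a stack. Rule~5 lists a chain from this
term, and rules~6 and~7 follow the chain while duplicating $y$. The list serves to
keep the nesting depth at $\nu$: it places $\hat u$ in the left-hand side of rule~6.

\begin{lem}\label{l:extupper}
The TRS $\RS$ is terminating, its nesting depth is at most $\nu$, and
$f\le f_\RS\le f+2$.
\end{lem}
\begin{proof}
Consider first the calls of the new rules. Rules~1--3 have nesting depth~$1$, and
rule~7 has no call. Rule~4 has nesting depth at most $2$, and $1$ if $\nu=1$. A call
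of rule~5 is either $\m{chain}(\hat u)$ or a term $w\lhd u$ that is also a call of
the rule of $\SSS$ from which $l^\sharp\to u^\sharp$ stems. Since $u$ is itself a
call of that rule, rule~5 has nesting depth at most $\nu$. The only calls of rule~6
are the $\nu$ terms with root $\m q$. For $\nu\ge2$ this is because $\hat u$ occurs
on the left, and for $\nu=1$ it is because there is no call below $u$. This proves
the assertion on the nesting depth.

Clearly $f\le f_\RS$ once $\RS$ is terminating. It remains to find a
$\DP(\RS)$-ranking $\rho$ with $\rho(t)\le f(|t|)+2$.

Let $\pi(t)$ arise from $t$ by replacing every maximal subterm with a new root by
$\bot$. Both sides of each new rule have new roots. Hence $s\to_\RS t$ implies that
$\pi(s)=\pi(t)$ or $\pi(s)\to_\SSS\pi(t)$ at the same position. Put
$H(t)=h(\pi(t))$. Then $H$ satisfies (R1) for $\RS$ and (R2) for $\DP(\SSS)$. Let
$\sz(t)$ be the least size of a term $s$ over $\FS$ with $s\to_\SSS^*\pi(t)$. Then
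$\sz(t)\le|t|$, and $\sz$ does not increase along $\to_\RS$. For old $g$ we have
\begin{equation}\label{eq:sz}
 \sz(g(\vec t\,))\le1+\sum_i\sz(t_i),\qquad
 H(g(\vec t\,))\le f\Bigl(1+\sum_i\sz(t_i)\Bigr),
\end{equation}
because $\pi(g(\vec t\,))$ is reached by inner steps from a term of size
$1+\sum_i\sz(t_i)$.

We define two further measures $\kappa$ and $v$. On a term with an old root, each
of them is the maximum of its values on the arguments, or $0$ if there are none.
For new roots we put
\begin{align*}
\kappa(t\push t')&=\sz(t)+\kappa(t') & v(\hat g(\vec t\,))&=H(g(\vec t\,))\\
\kappa(\m{gen}(t))=\kappa(\m{next}(t))&=\kappa(t)+1 &
   v(\m q(t))=v(\m p(t,\dots))&=v(t)\\
\kappa(\m{st}(t,t'))&=\kappa(t) & v(\m{run}(t,t'))&=f(\kappa(t)+1)\\
\kappa(\m{init})&=1 .
\end{align*}
In all remaining cases, including variables, the value is $0$. By induction,
$\kappa(t)\le|t|$ and $v(t)\le f(|t|)$.

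Neither measure increases along $\to_\RS$. Since all clauses are monotone, it
suffices to check steps at the root. On an instance of a term over $\FS$, each
measure is the maximum of its values on the substituted terms. This settles the
rules of $\SSS$. The measure $\kappa$ is preserved by rules~1 and~2, does not
increase under rule~3 by~\eqref{eq:sz}, and is $0$ on both sides of rules~4--7.
The measure $v$ is $0$ on both sides of rules~1--3 and~5, does not increase under
rule~4 by~\eqref{eq:sz}, and is preserved by rules~6 and~7.

Now put $\rho(t)=H(t)$ if the root of $t$ is old, and
\begin{align*}
\rho(\m q(t))=\rho(\m{chain}(t))&=v(t) &
\rho(\m{gen}(t))=\rho(\m{run}(t,t'))&=f(\kappa(t)+1)+1\\
\rho(\m{init})&=f(1)+2 & \rho(\m{next}(t))&=f(\kappa(t)+1)+2 .
\end{align*}
Otherwise put $\rho(t)=0$. Then (R1) holds and $\rho(t)\le f(|t|)+2$. Condition
(R2) is immediate for the pairs of $\SSS$ and of rules~1 and~2. For rules~3 and~4
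it follows from~\eqref{eq:sz}. In rules~5 and~6 the left-hand side, instantiated by
$\sigma$, has rank $H(l\sigma)$. By the first paragraph, each call has rank
$H(w\sigma)$ for some $w\unlhd u$ with $l^\sharp\to w^\sharp\in\DP(\SSS)$, and this
is smaller.
\end{proof}

From here to the end of the section, $\dht$ refers to $\RS$. For $\nu=1$ the second
argument of $\m p$ is to be ignored.

\begin{lem}\label{l:blow}
For every ground term $t$ over $\FS$ and every term $y$,
\[
 \dht\bigl(\m q(\m p(\hat t,\m{chain}(\hat t),y))\bigr)\ge2^{E_\nu(h(t))}\cdot\dht(y).
\]
\end{lem}
\begin{proof}
Let $m=h(t)$. Choose terms $t=t_0,\dots,t_m$ and pairs
$l_i^\sharp\to u_i^\sharp\in\DP(\SSS)$ such that
$t_i\inners s_i=l_i\sigma_i$ and $t_{i+1}=u_i\sigma_i$ for $i<m$. Let $s_m=t_m$, and
put
\[
 L_m=\m{chain}(\hat t_m),\qquad L_i=\m c(\hat t_{i+1},L_{i+1}),\qquad
 Z_i(y)=\m p(\hat s_i,L_i,y).
\]
Rule~5 gives $\m{chain}(\hat t)\to^*L_0$, so the term in the lemma rewrites to
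$\m q(Z_0(y))$. It therefore suffices to prove the following for $i=m,\dots,0$: for
every $y$ there is a $y'$ with
\[
 \m q(Z_i(y))\to^*Z_i(y')\quad\text{and}\quad\dht(y')\ge2^{E_\nu(m-i)}\dht(y).
\]
For $i=m$ apply rule~7. For $i<m$, rule~6 and inner steps on $\hat t_{i+1}$ give
\[
 \m q(Z_i(y))\to^*Z_i\bigl(\m q^\nu(Z_{i+1}(\m c(y,y)))\bigr).
\]
Apply the statement for $i+1$ to the $\nu$ occurrences of $\m q$, innermost first.
We reach $Z_i(Z_{i+1}(y''))$, where
\[
 \dht(y'')\ge2^{\nu E_\nu(m-i-1)}\cdot2\,\dht(y)=2^{E_\nu(m-i)}\dht(y).
\]
Take $y'=Z_{i+1}(y'')$.
\end{proof}

\begin{thm}\label{t:lower}
Let $\SSS$ be a terminating TRS of nesting depth at most $\nu$, and let
$f=f_\SSS$. There is a terminating TRS $\RS\supseteq\SSS$ of nesting depth at most
$\nu$ with $f\le f_\RS\le f+2$ and
\[
 \Dc_\RS(n)\ge2^{\sum_{i=2}^nE_\nu(f(i))}\qquad\text{for all }n\ge1.
\]
Consequently $\log\Dc_\RS(n)=\Theta\bigl(\sum_{i=1}^nE_\nu(f_\RS(i))\bigr)$.
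\end{thm}
\begin{proof}
Take $\RS$ from Definition~\ref{d:ext}. Put $y_1=\m{gen}(\bot)$ and
$y_i=\m{run}(\m{gen}^{i-1}(\bot),y_{i-1})$ for $i\ge2$. By rules~1 and~2, the term
$\m{next}^{n-1}(\m{init})$ of size $n$ rewrites to $\m{st}(\m{gen}^n(\bot),y_n)$.
Moreover $\dht(y_1)\ge1$, by rule~3 for $g=\bot$.

By rule~3 and induction, $\m{gen}^{|s|}(x)\to^*s\push x$ for every ground term $s$
over $\FS$. Let $i\ge2$, and let $t=g(t_1,\dots,t_k)$ be ground with $|t|\le i$ and
$h(t)=f(i)$. Then
\[
 \m{gen}^{i-1}(\bot)\to^*t_1\push\cdots\push t_k\push\m{gen}^{i-|t|}(\bot).
\]
Hence $y_i\to^*\m q(\m p(\hat t,\m{chain}(\hat t),y_{i-1}))$ by rule~4, and
Lemma~\ref{l:blow} gives $\dht(y_i)\ge2^{E_\nu(f(i))}\dht(y_{i-1})$. This proves the
lower bound. The last assertion follows from Lemma~\ref{l:extupper},
Theorem~\ref{t:upper} and $E_\nu(m+2)\le(\nu+1)^2E_\nu(m)$.
\end{proof}

\section{Right-Linear Rewriting}\label{s:linear}

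The lower bound of the last section depends on duplication. Without it the labels
can be added instead of multiplied. Some care is needed, because a right-linear
rule may still copy ground subterms of its left-hand side.

\begin{thm}\label{t:linear}
Let $\RS$ be terminating and right-linear, and suppose that every rule has at most
$\mu\ge1$ calls. Then $\Dc_\RS(n)=O\bigl(n\cdot E_\mu(f_\RS(n))\bigr)$.
\end{thm}
\begin{proof}
Let $T$ be the set of terms reachable by $\to_\RS\cup\rhd$, in zero or more steps,
from ground subterms of left-hand sides. This set is finite. Choose $D\ge1$ with
$\dht(t)<D$ for all $t\in T$, and let $b$ be as in Section~\ref{s:upper}. Put
$w(t)=D\,b\,E_\mu(h(t))$ if the root of $t$ is defined, and $w(t)=D$ otherwise.
Define $V(x)=0$ for variables, and for $t=g(t_1,\dots,t_k)$ define
\[
 V(t)=\begin{cases}\dht(t)&\text{if }t\in T,\\
 w(t)+\sum_iV(t_i)&\text{otherwise.}\end{cases}
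\]
In both cases
\begin{equation}\label{eq:V}
 \sum_iV(t_i)\le V(t)\le w(t)+\sum_iV(t_i).
\end{equation}
Thus $V(t)\le|t|\cdot D\,b\,E_\mu(f_\RS(|t|))$, and it suffices to show that
$s\to_\RS t$ implies $V(s)>V(t)$.

This is clear if $s\in T$, so let $s=g(s_1,\dots,s_k)\notin T$. For an inner step it
follows by induction from (R1) and~\eqref{eq:V}. Now let $s=l\sigma$ and
$t=r\sigma$. Consider the maximal subterm occurrences in $r$ that are proper
subterms of $l$. The ground ones lie in $T$, so each has value less than $D$. The
non-ground ones $u_1,\dots,u_p$ have pairwise disjoint sets of variables, as $r$ is
linear. They therefore occur at pairwise parallel positions of $l$, and
\eqref{eq:V} gives $\sum_jV(u_j\sigma)\le\sum_iV(s_i)$. Every position of $r$ outside
these maximal subterms is a call or carries a constructor. By~\eqref{eq:V} and (R2),
\[
 V(t)\le\mu\,D\,b\,E_\mu(h(s)-1)+|r|D+\sum_iV(s_i)<w(s)+\sum_iV(s_i)=V(s).\qedhere
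\]
\end{proof}

The base $\mu$ cannot be lowered. For the rule
$\m g(\m s(x))\to\m s(\m g^\mu(x))$, counting the symbols $\m s$ shows
$f_\RS(n)\le n$, while $\m g(\m s^n(x))$ admits $E_\mu(n-1)$ steps.

\section{Usable Rules}\label{s:ur}

We turn to the refinements of the method. Here a base technique typically removes
only some of the pairs under consideration. We first isolate the one property of
such a step that we need. It bounds the removed steps in terms of how large the
arguments of a term can become.

\begin{notation}
Let $\RS$ be a terminating TRS over $\FS$, and let $a\ge1$ bound all arities. Fix a
strictly increasing $\phi\colon\N\to\N$ with $\phi(x)\ge2^x$. On positive
arguments, every elementary function is bounded by an iterate of $\phi$. For
$t=g(t_1,\dots,t_k)$ put $\|t\|=\max\{1,\psz(t_1),\dots,\psz(t_k)\}$, and put
$\|x\|=1$ for variables.
\end{notation}

Inner steps do not increase $\|t\|$, and $|t|\le(a+1)\|t\|$. If $\psz(t)\le x$, then
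all terms reachable from $t$ by $\to_\RS\cup\rhd$ have size at most $x$ and contain
only variables of $t$. Counting these terms gives:
\begin{equation}\label{eq:count}
 \text{every $(\to_\RS\cup\rhd)$-sequence from $t$ has at most $(|\FS|+x+1)^x$ terms.}
\end{equation}

\begin{defi}
Let $\PP'\subset\PP\subseteq\DP(\RS)$, and put
$J(t)=\dht(t^\sharp,\to_{(\PP\setminus\PP')/(\PP'\cup\RS)})$. The \emph{removal
step} from $\PP$ to $\PP'$ is \emph{$\phi$-bounded} if there is a $c$ such that
$J(t)\le\phi^c(\|t\|)$ for all terms $t$.
\end{defi}

For usable rules we need the following interpretation $I$ from~\cite{HM07}. Let
$I(x)=x$, and let $t=g(t_1,\dots,t_k)$. If $g$ is the root of a left-hand side of
$\RS\setminus\U(\PP)$, then $I(t)=\m{cons}(g(I(t_1),\dots,I(t_k)),L)$. Here $L$ is
the list, built from $\m{cons}$ and a fresh constant $\m{nil}$, of the terms $I(u)$
with $t\to_\RS u$, in a fixed order. Otherwise $I(t)=g(I(t_1),\dots,I(t_k))$.

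\begin{prop}[{\cite[proof of Theorem~20]{HM07}}]\label{p:I}
If $s^\sharp\to_\RS t^\sharp$, then
$I(s^\sharp)\to^*_{\U(\PP)\cup\Ce}I(t^\sharp)$. If $s^\sharp$ rewrites to $t^\sharp$
by a pair in $\PP$, then $I(s^\sharp)$ rewrites to $I(t^\sharp)$ by $\Ce$-steps
followed by one step with the same pair.
\end{prop}

\begin{lem}\label{l:removal}
The removal step from $\PP$ to $\PP'$ is $\phi$-bounded in each of the following
cases.
\begin{enumerate}
\item For some $c$ we have $J(t)\le\phi^c(|t|)$ for all $t$.
\item For some $c$ and all terms $t$ over $\FS\cup\{\m{cons},\m{nil}\}$ we have
\[
 \dht(t^\sharp,\to_{(\PP\setminus\PP')/(\PP'\cup\U(\PP)\cup\Ce)})\le\phi^c(|t|).
\]
\item One argument of each marked symbol in $\PP$ can be selected such that, in
every pair of $\PP$, the selected argument on the right is a subterm of the one on
the left, and a proper subterm for pairs outside $\PP'$.
\end{enumerate}
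\end{lem}
The three cases cover reduction pairs, reduction pairs with usable
rules~\cite{GTSF06,HM07}, and the subterm criterion~\cite{HM07}.
\begin{proof}
Case (1) follows from $|t|\le(a+1)\|t\|$. In case (3), the value of $\psz$ on the
selected argument never increases along a chain, and it decreases at every step
outside $\PP'$. So $J(t)\le\|t\|$.

In case (2), Proposition~\ref{p:I} gives $J(t)\le\phi^c(|I(t^\sharp)|)$. As
in~\cite[Section~7]{MS11}, it remains to bound the size of the interpretation. Let
$x=\|t\|$ and let $s$ be an argument of $t$. By~\eqref{eq:count}, the recursion
that defines $I(s)$ has depth at most $(|\FS|+x+1)^x$. Each call makes at most
$a+|\RS|x$ recursive calls and contributes at most $|\RS|x+3$ symbols. Hence
$|I(t^\sharp)|$ is bounded by an elementary function of $x$.
\end{proof}

Usable rules can cause nonelementary derivation lengths~\cite[Section~7]{MS11}. The
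next example shows that this happens even when the chains seen by the base
technique have linear length.

\begin{exa}\label{ex:ur}
Consider the rules
\begin{align*}
\m b(\m0)&\to\m0 & \m b(\m s(x))&\to\m b(x)\circ\m b(x) & \m k(\m0)&\to\m s(\m0)\\
\m k(\m0\circ z)&\to\m s(\m k(z)) & \m k((x\circ y)\circ z)&\to\m k(x\circ(y\circ z)).
\end{align*}
No rule is usable. Measure the argument of a marked term by its size plus the
number of symbols $\circ$ that are not on the spine $u_1\circ(u_2\circ\cdots)$ at its
root. Each of the three dependency pairs decreases this measure, and $\Ce$-steps do
not increase it. So chains modulo $\Ce$ from $t^\sharp$ have length at most $2|t|$.
On the other hand, $\m k(\m b(\m s^m(\m0)))$ rewrites to $\m s^{2^m}(\m0)$ in at
least $2^m$ steps. Applying $\m k(\m b(\cdot))$ to $\m s^n(\m0)$ a total of $n+1$
times gives $\Dc(3n+3)\ge2_{n+1}(n)$.
\end{exa}

\section{Dependency Graphs}\label{s:dg}

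We keep the notation of Section~\ref{s:ur}. All ordinals are below $\omega^\omega$.
The \emph{norm} $N(\beta)$ is the largest coefficient in the Cantor normal form of
$\beta$, with $N(0)=0$. It satisfies $N(\beta+\gamma)\le N(\beta)+N(\gamma)$. For a
limit $\lambda=\gamma+\omega^{e+1}$, where $\gamma$ is a multiple of $\omega^{e+1}$,
put $\lambda[y]=\gamma+\omega^e\cdot(y+1)$. Comparing normal forms shows that
\begin{equation}\label{eq:norm}
 \beta<\lambda\ \text{ and }\ N(\beta)\le y\quad\text{imply}\quad\beta<\lambda[y].
\end{equation}
The \emph{fast-growing hierarchy over $\phi$} is given by
\[
 \phi_0=\phi,\qquad\phi_{\alpha+1}(y)=\phi_\alpha^{y+1}(y),\qquad
 \phi_\lambda(y)=\phi_{\lambda[y]}(y).
\]
By induction, $\phi_\alpha(y)\ge y$. For $\phi(x)=2^x$ we have
$\phi_1(n)=2_{n+1}(n)$, and $\phi_\omega$ is a version of the Ackermann function.

\begin{defi}\label{d:proof}
The \emph{$\phi$-bounded proofs} of sets $\PP\subseteq\DP(\RS)$, and their
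\emph{ordinals}, are defined inductively.
\begin{enumerate}
\item The empty set has a proof with ordinal $1$.
\item If $\PP'$ has a proof with ordinal $\theta$, and the removal step from $\PP$
to $\PP'$ is $\phi$-bounded, then $\PP$ has a proof with ordinal $\theta\cdot\omega$.
\item Take a graph on $\PP$ that contains all edges of the dependency graph between
members of $\PP$. Suppose that each nontrivial SCC $\QQ$ has a proof with ordinal
$\theta_\QQ$, and put $\theta_\QQ=1$ for trivial $\QQ$. Then $\PP$ has a proof whose
ordinal is the maximum of $1+\theta_{\QQ_1}+\dots+\theta_{\QQ_j}$ over all sequences
of distinct SCCs in which each $\QQ_i$ is reachable from $\QQ_{i+1}$.
\end{enumerate}
\end{defi}

These are the proof trees of~\cite{MS11b}, extended by usable rules and by
approximations of the dependency graph. Every infinite ordinal can be written
uniquely as $\omega\cdot(1+\alpha)+m$ with $m\in\N$. We show that $\alpha$ governs
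the derivational complexity.

\begin{lem}\label{l:ranking}
If $\PP$ has a $\phi$-bounded proof with ordinal $\theta$, then there are a
$\PP$-ranking $\rho$ and a constant $c$ such that $\rho(t)<\theta$ and
$N(\rho(t))\le\phi^c(\|t\|)$ for all $t$.
\end{lem}
\begin{proof}
We use induction on the proof. In case (1) take $\rho=0$.

In case (2), let $\rho'<\theta'$ be the ranking for $\PP'$ and put
$\rho(t)=\theta'\cdot J(t)+\rho'(t)$. Inner steps increase neither $J$ nor $\rho'$.
A pair in $\PP'$ decreases $\rho'$ and does not increase $J$. A pair in
$\PP\setminus\PP'$ decreases $J$. So $\rho$ is a $\PP$-ranking below
$\theta'\cdot\omega$, and $N(\rho(t))\le N(\theta')J(t)+N(\rho'(t))$.

In case (3), let $\rho_\QQ<\theta_\QQ$ be the ranking for a nontrivial SCC $\QQ$, and
let $\rho_\QQ=0$ for a trivial one. Define $\delta_\QQ$ recursively as the maximum
of $1$ and all $\delta_{\QQ'}+\theta_{\QQ'}$ with $\QQ'\ne\QQ$ reachable from $\QQ$.
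Then $\delta_\QQ+\theta_\QQ\le\theta$. Call $\QQ$ \emph{active} for $t$ if
$t\inners l\sigma$ for some $l^\sharp\to u^\sharp\in\QQ$ and some $\sigma$. Put
\[
 \rho(t)=\max\bigl(\{0\}\cup\{\delta_\QQ+\rho_\QQ(t)\mid\QQ\text{ is active for }t\}\bigr).
\]
The bounds on $\rho$ and its norm are clear. Inner steps make no new SCC active,
so (R1) holds. For (R2), let $l^\sharp\to u^\sharp\in\QQ$. Then
$\rho(l\sigma)\ge\delta_\QQ+\rho_\QQ(l\sigma)>0$. If $\QQ'$ is active for $u\sigma$,
then there is an edge from this pair into $\QQ'$. If $\QQ'=\QQ$, then $\QQ$ is
nontrivial and $\rho_\QQ(u\sigma)<\rho_\QQ(l\sigma)$. Otherwise
$\delta_{\QQ'}+\rho_{\QQ'}(u\sigma)<\delta_\QQ$. Hence $\rho(u\sigma)<\rho(l\sigma)$.
\end{proof}

\begin{notation}
Fix a $\DP(\RS)$-ranking $\rho$ with $N(\rho(t))\le\chi(\|t\|)$, where $\chi$ is an
iterate of $\phi$. Let $C\ge2$ be larger than the depth of every right-hand side.
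For $x\ge1$ put
\[
 \Gamma_\beta(x)=\max\bigl(\{(a+1)x\}\cup\{\psz(t)\mid\rho(t)<\beta,\ \|t\|\le x\}\bigr).
\]
The maximum exists, since there are only finitely many such $t$ up to renaming. It
is monotone in both $\beta$ and $x$.
\end{notation}

\begin{lem}\label{l:gamma}
We have $\Gamma_{\beta+1}(x)\le\Gamma_\beta^C(x)$. If $\lambda$ is a limit and
$y\ge\chi(x)$, then $\Gamma_\lambda(x)=\Gamma_{\lambda[y]}(x)$.
\end{lem}
\begin{proof}
The second assertion follows from~\eqref{eq:norm}. For the first, let
$\rho(t)\le\beta$ and $\|t\|\le x$. Terms reached from $t$ by inner steps have size
at most $(a+1)x$. Every other reduct of $t$ is a reduct of some $r\sigma$, where
$l\to r\in\RS$ and $t\inners l\sigma$. Here $\rho(l\sigma)\le\beta$ and
$\|l\sigma\|\le x$. So it suffices to show, by induction on $u\unlhd r$, that
\[
 \psz(u\sigma)\le\Gamma_\beta^{\dpt(u)+1}(x).
\]
If $u\lhd l$, then $\psz(u\sigma)\le x$. Otherwise $u$ is not a variable, and
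$\|u\sigma\|\le x'=\Gamma_\beta^{\dpt(u)}(x)$ by the induction hypothesis. If the
root of $u$ is a constructor, then $\psz(u\sigma)\le(a+1)x'$. If it is defined, then
$\rho(u\sigma)<\beta$ by (R2). In both cases $\psz(u\sigma)\le\Gamma_\beta(x')$.
\end{proof}

Put $\Delta_\alpha=\Gamma_{\omega\cdot(1+\alpha)}$ and $j(x)=C^{\chi(x)+1}$. Since
$\Gamma_0(x)=(a+1)x$, Lemma~\ref{l:gamma} gives
\begin{equation}\label{eq:delta}
 \Delta_0(x)\le(a+1)^{j(x)}x,\qquad
 \Delta_{\alpha+1}(x)\le\Delta_\alpha^{j(x)}(x),\qquad
 \Delta_\lambda(x)\le\Delta_{\lambda[y]}(x)\ \text{ for }y\ge\chi(x).
\end{equation}
The last inequality uses $1+\lambda=\lambda$ and
$(\omega\cdot\lambda)[y]=\omega\cdot(\lambda[y])$. Choose $c_0\ge1$ with
$\Delta_0\le\phi^{c_0}$. Then choose an iterate $G$ of $\phi$ such that, for all
$x\ge1$,
\[
 G(x)\ge c_0\,j(x)\qquad\text{and}\qquad G(x)\ge(|\FS|+x+1)^x .
\]

\begin{lem}\label{l:compare}
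If $x\ge1$ and $G(x)\le y$, then $G(\Delta_\alpha^i(x))\le\phi_\alpha^{c_0i}(y)$ for
all $\alpha$ and $i$.
\end{lem}
\begin{proof}
Let $\psi_0=\phi^{c_0}$, and let $\psi_\alpha=\phi_\alpha$ for $\alpha>0$. We show by
induction on $\alpha$ that
\[
 G(x)\le y\quad\text{implies}\quad G(\Delta_\alpha(x))\le\psi_\alpha(y).
\]
Applying this implication $i$ times yields
$G(\Delta_\alpha^i(x))\le\psi_\alpha^i(y)\le\phi_\alpha^{c_0i}(y)$, which is the
lemma for the same $\alpha$.

For $\alpha=0$ we use that iterates of $\phi$ commute:
$G(\Delta_0(x))\le\phi^{c_0}(G(x))\le\psi_0(y)$. For a successor we have
$c_0\,j(x)\le y$, so~\eqref{eq:delta} and the induction hypothesis give
\[
 G(\Delta_{\alpha+1}(x))\le G(\Delta_\alpha^{j(x)}(x))\le\phi_\alpha^{c_0j(x)}(y)
 \le\phi_{\alpha+1}(y).
\]
For a limit we have $y\ge\chi(x)$ and $\lambda[y]>0$. Hence
$G(\Delta_\lambda(x))\le G(\Delta_{\lambda[y]}(x))\le\phi_{\lambda[y]}(y)=\phi_\lambda(y)$.
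\end{proof}

\begin{thm}\label{t:graph}
Suppose that $\DP(\RS)$ has a $\phi$-bounded proof with ordinal at most
$\omega\cdot(1+\alpha)+m$, where $m\in\N$. Then there is a $c$ such that
$\Dc_\RS(n)\le\phi_{\alpha+1}(cn)$ for all $n\ge1$.
\end{thm}
\begin{proof}
Take $\rho$ from Lemma~\ref{l:ranking} and put $M=C^m$. By Lemma~\ref{l:gamma},
$\psz(t)\le\Delta_\alpha^M(\|t\|)$ for every $t$. Induction on $t$ gives
$\psz(t)\le\Delta_\alpha^{M|t|}(1)$. Let $c=\max\{G(1),c_0M\}$ and $|t|\le n$.
By~\eqref{eq:count} and Lemma~\ref{l:compare},
\[
 \dht(t)\le G(\psz(t))\le G(\Delta_\alpha^{Mn}(1))\le\phi_\alpha^{c_0Mn}(cn)
 \le\phi_{\alpha+1}(cn).\qedhere
\]
\end{proof}

\begin{cor}\label{c:graph}
Suppose that every path in the dependency graph of $\RS$ meets at most $k\ge1$
nontrivial SCCs. Suppose that for each nontrivial SCC $\QQ$, one of the functions
$\dht(t^\sharp,\to_{\QQ/\RS})$ and $\dht(t^\sharp,\to_{\QQ/(\U(\QQ)\cup\Ce)})$ is
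bounded by an iterate of $\phi$ in $|t|$. Then $\Dc_\RS(n)\le\phi_k(cn)$ for some $c$.
\end{cor}
\begin{proof}
By Lemma~\ref{l:removal}, each nontrivial SCC has a proof with ordinal $\omega$. So
$\DP(\RS)$ has a proof with ordinal at most $\omega\cdot k+m$ for some $m\in\N$.
\end{proof}

Removing all pairs in one step with usable rules gives the ordinal $\omega$ and the
bound $\phi_1(cn)$. This is the level found in~\cite[Section~7]{MS11}, and
Example~\ref{ex:ur} attains it with a base technique of linear complexity. A
sequence of $d\ge2$ removal steps gives the ordinal $\omega^d$ and the bound
$\phi_{\omega^{d-1}+1}(cn)$.

It remains to show that every level occurs. We adapt the encoding of the multi-ary
Ackermann functions in~\cite{MS11b}. Results are wrapped in a constructor
$\bx{\cdot}$, which hides them from the base technique until a pair in a trivial
SCC unwraps them.

\begin{thm}\label{t:graphlower}
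Let $\phi(x)=2^x$ and $\alpha<\omega^\omega$. There is a terminating TRS $\RS$ with
\[
 \Dc_\RS(2n+4)\ge\phi_{\alpha+1}(n)\qquad\text{for all }n,
\]
such that $\DP(\RS)$ has a proof with ordinal $\omega\cdot(1+\alpha)+1$ in which
every removal step satisfies $J(t)\le|t|$. If $\alpha=k-1$ is finite, then the
dependency graph has exactly $k$ nontrivial SCCs, and each is removed in one step.
\end{thm}
\begin{proof}
Write $\alpha=\omega^{e_1}+\dots+\omega^{e_p}$ with $e_1\ge\dots\ge e_p$, and let
$\alpha_i$ be the sum of the first $i$ summands. Let $\num m=\m s^m(\m0)$. Let
$\tau_0(y)$ be the one-element sequence $\m s(y)$. For $j\ge1$ let $\tau_j(y)$ be the
sequence $\m s(y),\m0,\dots,\m0,\m s(\m0)$ of length $j+1$. The TRS contains the rules
\[
 \m u_0(\bx y)\to\m a_0(y,\bx{\m0}),\quad
 \m a_0(\m0,\bx y)\to\bx{\m s(y)},\quad
 \m a_0(\m s(x),y)\to\m a_0(x,\m a_0(x,y)).
\]
For $1\le i\le p$ and $e=e_i$, the symbol $\m a_i$ has the arguments
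$x_e,\dots,x_0,y$, and we add the rules
\begin{align*}
\m u_i(\bx y)&\to\m a_i(\tau_e(y),\bx y)\\
\m a_i(x_e,\dots,x_1,\m0,\bx y)&\to\bx y\\
\m a_i(\vec{\m0},\m s(x_0),y)&\to\m u_{i-1}(\m a_i(\vec{\m0},x_0,y))\\
\m a_i(\vec x,\m s(x_j),\vec{\m0},\m s(x_0),\bx y)&\to
 \m a_i\bigl(\vec x,\m s(x_j),\vec{\m0},x_0,\m a_i(\vec x,x_j,\tau_{j-1}(y),\bx y)\bigr).
\end{align*}
In the last rule, $1\le j\le e$ and $\vec x=x_e,\dots,x_{j+1}$. The sequences
$\vec{\m0}$ fill the remaining argument positions.

We claim that $\m u_i(\bx{\num y})\to^*\bx{\num{\phi_{\alpha_i}(y)}}$. For $i=0$ this
follows from $\m a_0(\num m,\bx{\num y})\to^*\bx{\num{y+2^m}}$. Let $i\ge1$, and assume
the claim for $i-1$. We show
\[
 \m a_i(\num{m_e},\dots,\num{m_0},\bx{\num y})\to^*\bx{\num{\phi_\gamma^{m_0}(y)}},
 \qquad\text{where }\gamma=\alpha_{i-1}+\omega^{e-1}m_e+\dots+\omega^0m_1,
\]
by induction on $\gamma$ and then on $m_0$. If $m_0=0$, use the second rule. If
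$m_0>0$ and $\gamma=\alpha_{i-1}$, use the third. Otherwise use the last rule, for the
least $j\ge1$ with $m_j>0$. Its inner call computes $\phi_{\gamma'}^{y+1}(y)$ if $j=1$
and $\gamma=\gamma'+1$, and it computes $\phi_{\gamma[y]}(y)$ if $j>1$. Either value is
$\phi_\gamma(y)$, as required. In the same way the rule for $\m u_i$ computes
$\phi_{\alpha_i}(y)$, which proves the claim.

The term $\m u_0(\m u_p^{n+1}(\bx{\num n}))$ has size $2n+4$. By the claim it rewrites
to $\m u_0(\bx{\num M})$ with $M=\phi_{\alpha+1}(n)$, and this term admits at least $M$
further steps.

For the termination proof, draw an edge between two pairs whenever the root of the
right-hand side of the first equals the root of the left-hand side of the second.
The nontrivial SCCs are the sets $\QQ_i$ of pairs from $\m a_i^\sharp$ to
$\m a_i^\sharp$. Interpret $\m s$ as the successor and all other unmarked symbols as
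$0$. Both sides of every rule then have value $0$. Interpreting $\m a_0^\sharp$ as its
first argument removes $\QQ_0$. For $i\ge1$ we use $e_i+1$ removal steps, in which
$\m a_i^\sharp$ is interpreted as $x_{e_i},\dots,x_0$ in turn. The step for $x_j$
removes the pairs that strip a symbol $\m s$ from $x_j$, and all pairs still present
after it leave $x_j$ unchanged. Each step satisfies $J(t)\le|t|$. The SCCs lie on one
path, with two trivial SCCs between consecutive sets $\QQ_i$ and one above $\QQ_p$. So
$\RS$ is terminating, and the ordinal of the proof is
\[
 1+\omega+2+\omega^{e_1+1}+2+\dots+\omega^{e_p+1}+1=\omega\cdot(1+\alpha)+1 .
\]
If $\alpha=k-1$, then $p=k-1$ and all $e_i$ are $0$. In this case $\QQ_0,\dots,\QQ_p$
are also nontrivial SCCs of the exact dependency graph.
\end{proof}

\section{Conclusion}\label{s:concl}

For the basic dependency pair method, the worst-case derivational complexity is
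$2^{\Theta(\sum_{i\le n}E_\nu(f(i)))}$. This confirms the conjecture of Moser and
Schnabl, and it holds for every dependency pair complexity $f$ and every nesting
depth $\nu$ with which $f$ can be realised. For $\nu\ge2$ the two exponentials have
separate causes. One comes from multiple calls in a right-hand side. The other comes
from duplication and disappears for right-linear systems.

For the refined method, the ordinal of a termination proof gives a level of the
fast-growing hierarchy. In particular, with base techniques of elementary
complexity and at most $k\ge1$ nontrivial SCCs on each path of the dependency graph,
the worst case is $\phi_k(\Theta(n))$ for $\phi(x)=2^x$, with or without usable rules.

Two questions remain. Theorem~\ref{t:graph} holds for every $\phi$, but we have
proved it optimal only for $\phi(x)=2^x$. Also, we do not know whether
Theorem~\ref{t:linear} extends to all non-duplicating systems, whose rules can copy
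a defined symbol without creating a call.

\begin{thebibliography}{99}

\bibitem{AG00} T.~Arts and J.~Giesl. Termination of term rewriting using dependency
pairs. \emph{Theoret. Comput. Sci.}, 236:133--178, 2000.

\bibitem{BN98} F.~Baader and T.~Nipkow. \emph{Term Rewriting and All That}. Cambridge
University Press, 1998.

\bibitem{BCW94} W.~Buchholz, A.~Cichon, and A.~Weiermann. A uniform approach to
fundamental sequences and hierarchies. \emph{Math. Log. Quart.}, 40:273--286, 1994.

\bibitem{GHWZ07} A.~Geser, D.~Hofbauer, J.~Waldmann, and H.~Zantema. On tree automata
that certify termination of left-linear term rewriting systems. \emph{Inform. and
Comput.}, 205:512--534, 2007.

\bibitem{GTSF06} J.~Giesl, R.~Thiemann, P.~Schneider-Kamp, and S.~Falke. Mechanizing
and improving dependency pairs. \emph{J. Automat. Reason.}, 37:155--203, 2006.

\bibitem{HM05} N.~Hirokawa and A.~Middeldorp. Automating the dependency pair method.
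\emph{Inform. and Comput.}, 199:172--199, 2005.

\bibitem{HM07} N.~Hirokawa and A.~Middeldorp. Tyrolean termination tool: Techniques
and features. \emph{Inform. and Comput.}, 205:474--511, 2007.

\bibitem{HM08} N.~Hirokawa and G.~Moser. Automated complexity analysis based on the
dependency pair method. In \emph{Proc. IJCAR}, 2008. Extended version
arXiv:1102.3129.

\bibitem{H92} D.~Hofbauer. Termination proofs by multiset path orderings imply
primitive recursive derivation lengths. \emph{Theoret. Comput. Sci.}, 105:129--140,
1992.

\bibitem{HL89} D.~Hofbauer and C.~Lautemann. Termination proofs and the length of
derivations. In \emph{Proc. RTA}, LNCS 355, pages 167--177, 1989.

\bibitem{L01} I.~Lepper. Derivation lengths and order types of Knuth--Bendix orders.
\emph{Theoret. Comput. Sci.}, 269:433--450, 2001.

\bibitem{MOZ96} A.~Middeldorp, H.~Ohsaki, and H.~Zantema. Transforming termination by
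self-labelling. In \emph{Proc. CADE}, LNAI 1104, pages 373--387, 1996.

\bibitem{MS11} G.~Moser and A.~Schnabl. The derivational complexity induced by the
dependency pair method. \emph{Log. Methods Comput. Sci.}, 7(3:01):1--38, 2011.
arXiv:0904.0570.

\bibitem{MS11b} G.~Moser and A.~Schnabl. Termination proofs in the dependency pair
framework may induce multiple recursive derivational complexity. In \emph{Proc. RTA},
2011. arXiv:1103.5082.

\bibitem{NEG11} L.~Noschinski, F.~Emmes, and J.~Giesl. A dependency pair framework for
innermost complexity analysis of term rewrite systems. In \emph{Proc. CADE}, 2011.

\bibitem{S14} S.~Schmitz. Complexity bounds for ordinal-based termination. In
\emph{Proc. Reachability Problems}, 2014. arXiv:1407.5896.

\bibitem{W95} A.~Weiermann. Termination proofs for term rewriting systems by
lexicographic path orderings imply multiply recursive derivation lengths.
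\emph{Theoret. Comput. Sci.}, 139:355--362, 1995.

\end{thebibliography}

\end{document}
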